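\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{Total positivity of the Eulerian triangle:\\ order 6, and every order in distant rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Brenti asserts that all minors of the Eulerian triangle are nonnegative, and Mao recently confirmed it for minors of order at most $3$. We prove it for minors of every order $r$ whose row indices are at least $Cr$, where $C$ is an absolute constant. For the whole triangle we obtain total positivity of order $4$ without a computer, and of order $6$ with the help of a finite verification due to Dyachenko. The results on distant rows extend to the type $B$ and colored Eulerian triangles.
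\end{abstract}
\end{frontmatter}

\section{Introduction}

We use the terminology of Karlin~\cite{Kar68}. A matrix is \emph{totally positive} (TP) if it has no negative minor, and \emph{totally positive of order $r$} (TP$_r$) if it has no negative minor of order at most $r$.

Let $A(n,k)$ be the Eulerian number counting permutations of $[n+1]$ with $k$ descents~\cite{Pet15}. In 1996 Brenti~\cite[Conjecture 6.10]{Bre96} conjectured the total positivity of
\[
A=[A(n,k)]_{n,k\ge0}=
\begin{bmatrix}
1\\ 1&1\\ 1&4&1\\ 1&11&11&1\\ \vdots&&&&\ddots
\end{bmatrix}.
\]
Chen, Deb, Dyachenko, Gilmore and Sokal~\cite{CDDGS} generalized the conjecture and settled its analogue for the reversed Stirling subset triangle. Dyachenko verified by Neville elimination that the leading $512\times512$ submatrix of $A$ is TP, as reported by Deb and Sokal~\cite[Section 1]{DS25}. Zhang treated a family of initial minors; see the account in~\cite{Mao26}. The strongest result we know for the infinite matrix is that of Mao~\cite{Mao26}, who proved that $A$ is TP$_3$. Mao also mentions a computer-assisted argument for TP$_4$, but does not claim it as a proof.

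Rows and columns are numbered from $0$. As in~\cite{Mao26}, a minor with rows $n_1<\dots<n_s$ and columns $k_1<\dots<k_s$ is \emph{admissible} if $k_j\le n_j$ for every $j$. All other minors of a lower triangular matrix vanish. We prove two theorems.

\begin{theorem}\label{thm:six}
All admissible minors of $A$ of order at most $6$ are strictly positive. In particular, $A$ is TP$_6$.
\end{theorem}

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. For every $r\ge1$, each admissible minor of $A$ of order at most $r$ whose row indices are all at least $Cr$ is strictly positive.
\end{theorem}

Mao's proof rests on the real-rootedness of the Eulerian polynomials. We regard the Eulerian numbers instead as values of the convolution powers of the uniform density. Karlin and Proschan~\cite{KP60} showed that the convolution powers of a P\'olya frequency density of order $r$ on the half-line form a TP$_r$ kernel. The uniform density has order only $2$, but we show that its high powers still give a TP$_r$ kernel. To do so we make the exponent continuous and study a Wronskian in two variables. We compare it with a Gaussian matrix integral for $r=6$, and control it through the Toda equation for general $r$. Results of a similar asymptotic kind, for Toeplitz minors attached to the Riemann $\xi$-function, are due to Katkova~\cite{Kat07} and Michalowski~\cite{Mic26}.

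\begin{remark}
Dyachenko's computation, which we have not repeated, is used only for minors of orders $5$ and $6$ that involve a row of index less than $498$. All we need from it is that the leading $504\times504$ submatrix is TP$_7$. Everything else, including TP$_4$ for the whole triangle and Theorem~\ref{thm:all}, is independent of machine computation. We do not settle Brenti's conjecture in full.
\end{remark}

Section~2 contains the positivity criteria and the facts on B-splines that we need. Section~3 proves Theorem~\ref{thm:six}, first for order $4$ and then for order $6$. Section~4 proves Theorem~\ref{thm:all}, and Section~5 treats Eulerian-type triangles. Two elementary verifications are left to the appendices.

\section{Background}

\subsection{Criteria for total positivity of order $r$}

We quote four results. The symbol $W$ denotes the Wronskian.

\begin{lemma}[Mao {\cite[Theorems 2.5 and 1.1]{Mao26}}]\label{lem:mao}
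\textup{(i)} If all admissible minors of order at most $r$ with consecutive rows and consecutive columns of a lower triangular matrix are positive, then so are all its admissible minors of order at most $r$.

\textup{(ii)} All admissible minors of $A$ of order at most $3$ are positive.
\end{lemma}

\begin{lemma}[Fekete; see {\cite[Lemma 2.1]{Pin10}}]\label{lem:fekete}
In a matrix with $s$ columns, suppose that the minors of order $s-1$ in the first $s-1$ columns and the minors of order $s$ in consecutive rows are positive. Then all minors of order $s$ are positive.
\end{lemma}

\begin{lemma}[P\'olya~\cite{Pol22}]\label{lem:polya}
Let $f_1,\dots,f_s$ be of class $C^{s-1}$ on an interval, with $W(f_1,\dots,f_j)>0$ there for $1\le j\le s$. Then $\det[f_i(x_j)]>0$ for all $x_1<\dots<x_s$ in that interval.
\end{lemma}

Put $T_s(n,k)=\det[A(n+i,k+j)]_{0\le i,j<s}$, with $T_0=1$. Note that $T_s(n,n)=1$.

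\begin{proposition}\label{prop:corner}
Suppose that the admissible minors of $A$ of order at most $r$ with all row indices at least $N$ are positive, and that the leading submatrix of size $N+r$ is TP$_{r+1}$. Then all admissible minors of $A$ of order at most $r$ are positive.
\end{proposition}

\begin{proof}
For $s\le r$ and $k<n<N$, the Desnanot--Jacobi identity gives
\[
T_s(n,k)T_s(n+1,k+1)-T_s(n,k+1)T_s(n+1,k)=T_{s+1}(n,k)T_{s-1}(n+1,k+1)\ge0 .
\]
Downward induction on $n$, and for fixed $n$ on $k$, shows that $T_s(n,k)>0$. Now apply Lemma~\ref{lem:mao}(i).
\end{proof}

\subsection{Eulerian numbers and B-splines}

Let $M_0$ be the unit mass at $0$, let $M_1$ be the indicator function of $[0,1)$, and let $M_{n+1}=M_1*M_n$. These are the cardinal B-splines. For $n\ge2$,
\begin{equation}\label{eq:M}
M_n(z)=\frac1{(n-1)!}\sum_{j=0}^n(-1)^j\binom nj(z-j)_+^{n-1}.
\end{equation}
This function is of class $C^{n-2}$, log-concave, positive on $(0,n)$ and zero elsewhere. It has degree exactly $n-1$ between consecutive integers of $[0,n]$. By log-concavity, the ratio
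\begin{equation}\label{eq:ratio}
\frac{M_{n+1}(z)}{M_n(z)}=\int_0^1\frac{M_n(z-u)}{M_n(z)}\,du
\end{equation}
is nondecreasing on $(0,n)$. The explicit formula for the Eulerian numbers reads
\begin{equation}\label{eq:AM}
A(n,k)=(n+1)!\,M_{n+2}(k+1),
\end{equation}
a relation that goes back to Laplace.

We also use two standard facts, valid for $n\ge1$~\cite{dB76,Sch07}. First, $\det[M_n(k_i-x_j)]\ge0$ for increasing integers $k_i$ and increasing reals $x_j$. Second, on any open interval, those functions $M_n(k-\cdot)$, $k\in\mathbb Z$, that do not vanish identically there are linearly independent.

We say that $S$ has \emph{at most three sign changes} if $(x-x_1)(x-x_2)(x-x_3)S$ is nonnegative, or nonpositive, for some $x_1<x_2<x_3$. The next proof is the usual smoothing argument for weak Chebyshev systems.

\begin{lemma}\label{lem:signs}
Let $0\le m<n$ and $n\ge2$. Suppose that $S=\sum_{i=0}^3c_iM_{m+i}$, with $c_3\ne0$, has at most three sign changes. Then $M_{n-m}*S$ cannot vanish at four integers $k_1<\dots<k_4$ in $(0,n+3)$.
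\end{lemma}

\begin{proof}
Put $v_i=M_{n-m}(k_i-\cdot)$. The Gaussian kernel is strictly totally positive, so the convolutions of the $v_i$ with a Gaussian form a Chebyshev system. Some combination of them, with a unit coefficient vector, therefore changes sign exactly at $x_1,x_2,x_3$. Letting the variance tend to $0$, we obtain a nontrivial combination $v=\sum\alpha_iv_i$ with $vS\ge0$ as a measure.

If $M_{n-m}*S$ vanishes at every $k_i$, then $\int vS=0$. As $S\neq0$ almost everywhere on $(0,m+3)$, the function $v$ vanishes almost everywhere there. No $v_i$ vanishes identically on this interval, so all $\alpha_i$ are zero, a contradiction.
\end{proof}

\subsection{Reduction to a Wronskian in two variables}

Let $\mathcal P(r,N)$ be the following statement:
\begin{quote}
$\det[M_{n_i}(z_j)]_{i,j=1}^s>0$ for all $s\le r$, all integers $N\le n_1<\dots<n_s$, and all reals $0<z_1<\dots<z_s$ with $z_j<n_j$ for every $j$.
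\end{quote}
By~\eqref{eq:AM}, it implies that the admissible minors of $A$ of order at most $r$ with row indices at least $N-2$ are positive.

The function $g(w)=(e^w-1)/w$ has no zero in either half-plane $\pm\Re w>0$. Let $\ell$ be the branch of $\log g$ there that is real on the real axis. On the left, $g$ is the quotient of $1-e^w$ by $-w$, and both have positive real part. Hence
\begin{equation}\label{eq:branch}
|\Im\ell(w)|\le\pi\quad(\Re w<0),\qquad \ell(w)=w+\ell(-w)\quad(\Re w>0).
\end{equation}
For real $\nu>2s$ define
\[
K_\pm(\nu,z)=\frac1{2\pi\ii}\int_{L-\ii\infty}^{L+\ii\infty}e^{\nu\ell(w)-zw}\,dw\quad(\pm L>0),
\qquad
\tau_s^\pm=\det\bigl[\partial_\nu^i\partial_z^jK_\pm\bigr]_{0\le i,j<s}.
\]
Since $|g(w)|=O(1/(1+|w|))$ on vertical strips, the integral depends only on the sign of $L$, and the derivatives may be taken under it. By dominated convergence we may also take $L=0$, using the boundary values of $\ell$ from the chosen side. Both functions $K_\pm$ are real, and $K_\pm(n,z)=M_n(z)$ for integers $n$ by Fourier inversion.

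\begin{proposition}\label{prop:reduce}
Let $N>2r$. Suppose that for each integer $n\ge N$ and each $z\in(0,n)$ there is a sign such that $\tau_s^\pm(\nu,z)>0$ for all $s\le r$ and all $\nu\in[n,n+r-1]$. Then $\mathcal P(r,N)$ holds.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:polya}, applied to the functions $\nu\mapsto\partial_z^jK_\pm(\nu,z)$, gives $W(M_n,\dots,M_{n+s-1})(z)>0$ for $0<z<n$. Fix $z$ and consider the matrix $[M_n^{(j)}(z)]$ with rows $n\ge N$, $n>z$. Lemma~\ref{lem:fekete} and induction on $s$ give
\[
W(M_{n_1},\dots,M_{n_s})(z)>0\qquad(N\le n_1<\dots<n_s,\quad 0<z<n_1,\quad s\le r).
\]

It remains to prove the following claim. Let $f_i\in C^{s-1}(0,\infty)$ vanish on $[n_i,\infty)$, and let $W(f_i,\dots,f_s)>0$ on $(0,n_i)$, for $1\le i\le s$. Then $\det[f_i(z_j)]$ is positive if $z_j<n_j$ for all $j$, and is zero otherwise.

If some $z_j\ge n_j$, a block of zeros makes the determinant vanish. Otherwise we use induction on $s$, the case $s=1$ being clear. For $i<s$ put $h_i=-(f_i/f_s)'$ on $(0,n_s)$, extended by zero. These functions satisfy the hypotheses, because $W(f_i,\dots,f_s)=f_s^{\,s-i+1}W(h_i,\dots,h_{s-1})$. Subtracting adjacent columns gives
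\[
\det[f_i(z_j)]=\prod_{j=1}^sf_s(z_j)\int_{z_1}^{z_2}\!\!\cdots\!\int_{z_{s-1}}^{z_s}\det[h_i(y_j)]\,dy_{s-1}\cdots dy_1 .
\]
The integrand is nonnegative, and it is positive when each $y_j$ is close to $z_j$.
\end{proof}

\subsection{The tilted uniform distribution}

For real $L$, let $X$ have density $e^{Lx}/g(L)$ on $[0,1]$. Its mean is $\kappa=\ell'(L)$ and its variance is $\sigma^2=\ell''(L)$. Put
\[
Z=\frac{X-\kappa}\sigma,\qquad \gamma=\E Z^3,\qquad \varepsilon=\frac\sigma\kappa,\qquad
\chi(\xi)=\E e^{\ii\xi Z}.
\]
For $w=L+\ii\xi/\sigma$ define
\[
\phi(\xi)=\ell(w)-\ell(L)-\ii\xi/\varepsilon,\qquad
\psi(\xi)=-\ii\varepsilon\bigl(\ell(w)-\ell(L)\bigr)=\xi-\ii\varepsilon\phi(\xi).
\]
Then $\chi=e^\phi$. Since $\ell(w)=\ell(L)+\ii\psi/\varepsilon$ and $-w=-L-\ii\xi/\sigma$, row and column operations show that for any $L$ with $\pm L\ge0$,
\begin{equation}\label{eq:tau}
\tau_s^\pm(\nu,z)\ \text{ is a positive multiple of }\
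\det\Bigl[\int_{\mathbb R}\psi(\xi)^i\,\xi^j\,e^{\nu\phi(\xi)+\ii(\nu\kappa-z)\xi/\sigma}\,d\xi\Bigr]_{0\le i,j<s}.
\end{equation}
The following bounds do not depend on $L$. This is what allows us to treat all columns at once.

\begin{lemma}\label{lem:tilt}
For all real $L$ and $\xi$:
\begin{itemize}
\item[\rm(i)] $\E(\pm Z)_+^j\le j!/e$ for $j\ge3$, and $|\gamma|\le2$, $\E Z^4\le9$, $\varepsilon\le1$;
\item[\rm(ii)] $|\chi(\xi)|\le(1+\xi^2)^{-1/2}$;
\item[\rm(iii)] $|\psi'(\xi)|\le1/|\chi(\xi)|$ and $|\psi(\xi)|\le5/|\chi(\xi)|$ wherever $\chi(\xi)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume $L\ne0$.

(i) We use a classical crossing argument; compare~\cite{KPB61}. Let $f$ be the density of $\pm Z$, and let $h(x)=e^{-x-1}\mathbf 1_{x>-1}$. Both have mean $0$ and variance $1$. As $f$ is log-concave with bounded support, the set $\{x>-1:f>h\}$ is a bounded interval, with endpoints $x_2\le x_3$. Thus $h-f$ has the weak sign of $(x+1)(x-x_2)(x-x_3)$. The same is true of $F-p$ if $F''$ is nondecreasing and $p$ is the quadratic interpolating $F$ at $-1,x_2,x_3$. Hence $\int Ff\le\int Fh$. The choices $F=x_+^j$ and $F=x^3$ give the first two bounds.

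With $B=(2\sinh(L/2))^{-2}$ we have
\[
\sigma^2=\frac1{L^2}-B=\sum_{m\ge1}\frac{2(4\pi^2m^2-L^2)}{(4\pi^2m^2+L^2)^2}\le\frac1{12}.
\]
From $B''=B+6B^2$ we get $6\sigma^4-\ell^{(4)}(L)=B(1-12\sigma^2)\ge0$, that is, $\E Z^4\le9$. Finally, $d\sigma/dL=\gamma\sigma^2/2\le\sigma^2=d\kappa/dL$, and both $\sigma$ and $\kappa$ tend to $0$ as $L\to-\infty$. So $\sigma\le\kappa$.

(ii) With $\eta=\xi/\sigma$,
\[
|\chi(\xi)|^2=\frac{1+4B\sin^2(\eta/2)}{1+(B+\sigma^2)\eta^2}.
\]
The bound follows from $\sigma^2\le1/12$ and the elementary inequality $(1+u^2/3)\sin^2u\le u^2$.

(iii) We have $\psi'=g'(w)/(\kappa g(w))$ and $|g'(w)|\le g'(L)=\kappa g(L)$, which gives the first bound. Since $\kappa\ge1/2$ for $L>0$, \eqref{eq:branch} gives $|\psi|\le2|\xi|+\pi+\log(1/|\chi|)$. By (ii), $|\psi\chi|\le\sqrt{4+\pi^2}+1/e<5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:six}}

\subsection{Total positivity of order 4}

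Put
\[
F_1=M_6-6M_7+12M_8,\qquad F_2=M_6-4M_7+6M_8,\qquad F_3=M_6-2M_7+2M_8 .
\]
The next lemma is checked in \ref{app:four}.

\begin{lemma}\label{lem:check}
\textup{(i)} A nontrivial combination of $M_5,\dots,M_8$ has at most three zeros in $(0,2]$.

\textup{(ii)} Each $F_i/M_5$ is nondecreasing on $[2,4]$.
\end{lemma}

\begin{lemma}\label{lem:three}
Let $a,b,c>0$ and $S_m=2M_{m+3}-cM_{m+2}+bM_{m+1}-aM_m$. Then at least one of $S_0,S_1,S_5$ has at most three sign changes.
\end{lemma}

\begin{proof}
Assume that $S_0$ and $S_1$ both have more than three.

The measure $S_0$ has a negative atom at $0$ and density $z^2-cz+b$ on $(0,1)$. On $(1,3)$ its density is $2M_3-cM_2$. By~\eqref{eq:ratio}, the latter is nonnegative if $c\le1$, and has the signs $-,+$ if $c>1$. More than three sign changes are therefore possible only if $c>1$ and both zeros of the quadratic lie in $(0,1)$. Hence
\begin{equation}\label{eq:E0}
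1<c<2,\qquad b>c-1 .
\end{equation}

Let $\vartheta=b-c/2+1/3$. On $(0,1)$ the function $S_1$ is a cubic with end values $-a$ and $\vartheta-a$. On $[2,4)$ it equals $2M_4-cM_3$, which is positive because $M_4(2)/M_3(2)=4/3$. In between,
\[
S_1(1+y)=\vartheta+(1-b-c)y+(1+c)y^2-y^3\qquad(0<y\le1).
\]
Suppose that $\vartheta\le0$. Then $S_1$ has at most two sign changes in $(0,1)$, and it is negative on both sides of $1$. By Descartes' rule the last cubic has at most two positive zeros, and one of them exceeds $1$. So $S_1$ has at most three sign changes, contrary to our assumption. Thus $\vartheta>0$.

Together with~\eqref{eq:E0}, this places $(c,b)$ above the broken line through $(1,\frac16)$, $(\frac43,\frac13)$ and $(2,1)$. Therefore $f=2M_8-cM_7+bM_6$ is a nonnegative combination of $M_6,F_1,F_2,F_3$, and $f/M_5$ is nondecreasing on $[2,4]$. Moreover $M_8(4)/M_7(4)=8/7>c/2$. By~\eqref{eq:ratio}, the ratio
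\[
\frac f{M_5}=b\,\frac{M_6}{M_5}+\Bigl(\frac{2M_8}{M_7}-c\Bigr)\frac{M_7}{M_5}
\]
is also nondecreasing on $[4,5)$, and $f>0$ on $[5,8)$. Hence $S_5=f-aM_5$ has at most one sign change in $(2,8)$. By Lemma~\ref{lem:check}(i) it has at most four in all. It is negative near $0$ and positive near $8$, so it has at most three.
\end{proof}

\begin{proposition}\label{prop:four}
All admissible minors of $A$ of order at most $4$ are positive.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mao} it suffices to show that $T_4(n,k)>0$ for $k<n$. For $n\le3$ the values are
\begin{gather*}
T_4(1,0)=425,\qquad T_4(2,0)=33145,\qquad T_4(2,1)=26525,\\
T_4(3,0)=1472345,\qquad T_4(3,1)=38215345,\qquad T_4(3,2)=905765 .
\end{gather*}
Let $n\ge4$ and $k<n$. Take a nontrivial combination of $M_{n+2},\dots,M_{n+5}$ vanishing at $k+2,k+3,k+4$. By~\eqref{eq:AM} and Lemma~\ref{lem:mao}(ii), its coefficients alternate strictly in sign. After scaling it is $S_{n+2}$ for some $a,b,c>0$. Laplace expansion shows that $T_4(n,k)$ has the sign of $-S_{n+2}(k+1)$, and that $T_4(n,k+1)$ has the sign of $S_{n+2}(k+5)$.

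By Lemma~\ref{lem:three}, $S_{n+2}=M_{n+2-m}*S_m$ for some $m\le5$ such that $S_m$ has at most three sign changes. By Lemma~\ref{lem:signs}, neither $S_{n+2}(k+1)$ nor $S_{n+2}(k+5)$ is zero.

Suppose they have the same sign. Evaluation at $k+2,k+3,k+4$ has rank $3$, so a small change of the coefficients makes $S_{n+2}$ alternate strictly at $k+1,\dots,k+5$. Lemma~\ref{lem:three} still applies to the new coefficients. This contradicts the variation diminishing property of the totally positive B-spline kernel~\cite[Chapter 5]{Kar68}: the values of $M_d*S$ at the integers have no more sign changes than $S$.

Hence $T_4(n,k)$ and $T_4(n,k+1)$ have the same strict sign. Since $T_4(n,n)=1$, all of them are positive.
\end{proof}

\subsection{Total positivity of order 6}

Write $D(\xi,\eta)=(\psi(\xi)-\psi(\eta))/(\xi-\eta)$. The following Taylor estimates are proved in \ref{app:local}.

\begin{lemma}\label{lem:local}
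If $\xi^2,\eta^2\le1/6$, then
\begin{gather*}
|\chi(\xi)|\ge e^{-\xi^2/2-\xi^4/7},\qquad |\Im\phi(\xi)+\gamma\xi^3/6|\le0.6\,|\xi|^5,\\
1-0.65(\xi^2+\eta^2)\le|D(\xi,\eta)|\le1+\tfrac3{11}(\xi^2+\eta^2),\\
|\arg D(\xi,\eta)-\varepsilon(\xi+\eta)/2|\le2.2\,(|\xi|^3+|\eta|^3).
\end{gather*}
\end{lemma}

\begin{proposition}\label{prop:six}
$\mathcal P(6,500)$ holds.
\end{proposition}

\begin{proof}
We check the hypothesis of Proposition~\ref{prop:reduce}. Let $n\ge500$, $0<z<n$, $\nu\in[n,n+5]$ and $s\le6$.

\medskip\noindent\textbf{Choice of the line.}
Put
\[
\beta(L)=\frac{\nu\kappa-z}\sigma+\frac{(s-1)\varepsilon}2-\frac{s\gamma}2 .
\]
This function is continuous, tends to $\pm\infty$ as $L\to\pm\infty$, and has $\beta(0)=\sqrt3\,(\nu-2z+(s-1)/6)$. Use the sign $-$ if $2z\le n+35/12$, and the sign $+$ otherwise. Then $\beta(0)\ge-5.06$ in the first case and $\beta(0)\le5.06$ in the second. So we can choose $L$ on the prescribed side such that
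\[
\text{(a)}\quad\beta=0,\qquad\text{or}\qquad\text{(b)}\quad L=0\ \text{ and }\ |\beta|\le5.06 .
\]

\medskip\noindent\textbf{A Gaussian average.}
Let $\Delta$ be the Vandermonde product. Let $\langle\cdot\rangle$ denote the mean for the probability density on $\mathbb R^s$ proportional to $\Delta(x)^2e^{-p_2/2}$, where $p_j=\sum_ix_i^j$. This is the eigenvalue density of the Gaussian unitary ensemble, and Wick's formula gives
\begin{gather*}
\langle p_1^2\rangle=s,\qquad\langle p_2\rangle=s^2,\qquad\langle p_1p_3\rangle=3s^2,\qquad\langle p_3^2\rangle=12s^3+3s,\\
\langle p_4\rangle=2s^3+s,\qquad\langle p_4^2\rangle=4s^6+40s^4+61s^2 .
\end{gather*}
Also $\langle p_2F\rangle=(s^2+\deg F)\langle F\rangle$ for homogeneous $F$. By~\eqref{eq:tau} and Andr\'eief's identity, $\tau_s^\pm(\nu,z)$ is a positive multiple of $\langle\Re\Xi\rangle$, where $\xi_i=x_i/\sqrt\nu$ and
\[
\Xi=e^{p_2/2}\prod_ie^{\nu\phi(\xi_i)+\ii(\nu\kappa-z)\xi_i/\sigma}\prod_{i<j}D(\xi_i,\xi_j).
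\]
Put $y=p_2/\nu$ and $U=e^{p_2/2}(1+p_2/500)^{-248}\ge1$. The quantity $(1+p_2/\nu)^{2-\nu/2}$ decreases with $\nu$, so Lemma~\ref{lem:tilt}(ii) gives
\begin{equation}\label{eq:U}
|\Xi|\le U\,(1+y)^{-2}\prod_{i<j}|D(\xi_i,\xi_j)| .
\end{equation}

\medskip\noindent\textbf{The region $y\le1/6$.}
Here $\prod|D|\le e^{15y/11}\le(1+y)^2$. By~\eqref{eq:U} and Lemma~\ref{lem:local},
\[
1-R\le|\Xi|\le U,\qquad\text{where}\quad R=\frac{p_4}{7\nu}+\frac{3.25\,p_2}\nu,\qquad\langle R\rangle\le0.36 .
\]
By the same lemma, $\Xi$ has an argument of absolute value at most $\Theta=\Theta_1+\Theta_2+\Theta_3$, where
\[
\Theta_1=\frac{|\beta p_1-\frac\gamma6(p_3-3sp_1)|}{\nu^{1/2}},\qquad
\Theta_2=\frac{0.6\,p_4\sqrt{p_2}}{\nu^{3/2}},\qquad
\Theta_3=\frac{11\sqrt{p_2p_4}}{\nu^{3/2}} .
\]
In case (b) the function $\chi$ is real, so $\gamma=0$ and we replace $\Theta_2$ by $0$. For real $t$ we have $\cos t\ge1-t^2/2$, and the negative part of $\cos t$ is at most $(|t|-\pi/2)_+\le t^2/6$. Consequently
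\begin{equation}\label{eq:point}
\Re\Xi\ge1-R-\tfrac12\Theta^2-\tfrac16U\Theta^2 .
\end{equation}
The moments above give $\langle(p_3-3sp_1)^2\rangle=3s^3+3s$ and the following upper bounds.
\[
\begin{array}{c|ccc}
&\langle\Theta_1^2\rangle^{1/2}&\langle\Theta_2^2\rangle^{1/2}&\langle\Theta_3^2\rangle^{1/2}\\\hline
\text{(a)}&0.385&0.175&0.131\\
\text{(b)}&0.555&0&0.131
\end{array}
\]
In both cases $\langle\Theta^2\rangle\le0.691^2<0.48$.

If $F$ is homogeneous of degree $2d$, radial integration gives
\[
\langle UF\rangle=\lambda_d\langle F\rangle,\qquad
\lambda_d=\frac{250^h\,\Gamma(248-h)}{\Gamma(248)},\qquad h=\frac{s^2}2+d .
\]
This factor increases with $h$, so $\lambda_d\le\prod_{j=3}^{25}(1-j/250)^{-1}<4$ for $d\le5$. For the one inhomogeneous term, put $\rho=\lambda_2/\lambda_3\in[0.908,1]$. Then $\lambda_1/\lambda_2=\rho+0.004$, and
\[
\langle U(p_3-3sp_1)^2\rangle=\lambda_3\bigl[s^3\bigl(3+9(1-\rho)^2+0.036\rho\bigr)+3s\bigr]\le4(3s^3+3s),
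\]
because $\lambda_3<3.2$. Thus $\langle U\Theta_i^2\rangle\le4\langle\Theta_i^2\rangle$ for each $i$, and $\langle U\Theta^2\rangle<1.92$.

\medskip\noindent\textbf{The region $1/6<y\le1$.}
For $|\xi|\le1$ we have $|\chi(\xi)|\ge1-\xi^2/2\ge(1+\xi^2)^{-1}$. Lemma~\ref{lem:tilt}(iii) then gives $\prod|D|\le e^{5y/2}\le4(1+y)^2$, so $|\Xi|\le4U$. With $h=s^2/2$,
\[
\langle U\mathbf 1_{y>1/6}\rangle\le\frac{250^h}{\Gamma(h)}\int_{1/6}^\infty\frac{t^{h-1}\,dt}{(1+t)^{248}}
\le\frac{(250/6)^{18}\,(6/7)^{248}}{17!\,(248/7-18)}<0.001 .
\]
Here we used that the middle expression increases with $h\le18$, and that $1+t\ge\frac76(6t)^{1/7}$.

\medskip\noindent\textbf{The region $y>1$.}
Since $|\xi\chi|\le1$ and $|\psi\chi|\le5$, Hadamard's inequality gives
\[
|\Delta(\xi)\,\Delta(\psi(\xi))|\prod_i|\chi(\xi_i)|^{10}\le6^6\,5^{15}.
\]
In this region we also have $\prod_i|\chi(\xi_i)|^{\nu-10}\le2^{6-\nu/2}\prod_i(1+\xi_i^2)^{-1}$. The normalizing integral $\int\Delta^2e^{-p_2/2}dx$ exceeds $1$. Therefore
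\[
\langle|\Xi|\mathbf 1_{y>1}\rangle\le\nu^{18}\,6^6\,5^{15}\,\pi^6\,2^{6-\nu/2}<0.001 .
\]

Combining the three regions with~\eqref{eq:point} and $U\ge1$, we obtain
\[
\langle\Re\Xi\rangle\ge1-0.36-0.24-0.32-5\cdot0.001-0.001>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Proposition~\ref{prop:six} and~\eqref{eq:AM}, the admissible minors of order at most $6$ with row indices at least $498$ are positive. By Dyachenko's verification~\cite[Section 1]{DS25}, the leading $512\times512$ submatrix of $A$ is TP. Apply Proposition~\ref{prop:corner} with $N=498$ and $r=6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

For a holomorphic function $F(x,y)$, put $\tau_s[F]=\det[\partial_x^i\partial_y^jF]_{0\le i,j<s}$ and $\tau_0=1$. The Desnanot--Jacobi identity gives Darboux's form of the Toda equation,
\begin{equation}\label{eq:toda}
\tau_{s+1}\tau_{s-1}=\tau_s^2\,\partial_x\partial_y\log\tau_s .
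\end{equation}
We treat $s$ as time and use majorants, as in the Cauchy--Kovalevskaya theorem. A crude estimate for $F$ alone then controls determinants of high order.

\begin{lemma}\label{lem:toda}
Let $F$ be holomorphic and zero-free for $|x|,|y|<4$, with real Taylor coefficients and $F(0,0)>0$. Suppose that $|\Lambda^{-1}\partial_x\partial_y\log F-1|\le1/14$ there, for some $\Lambda>0$. Then $\tau_s[F](0,0)>0$ for all $s<\Lambda/8$.
\end{lemma}

\begin{proof}
Write $u\ll V$ if each Taylor coefficient of $u$ at the origin is bounded in absolute value by the corresponding coefficient of $V$. The series $\Phi(t)=\sum_{m\ge0}t^m/(m+1)^2$ satisfies $\Phi^2\ll7\Phi$, since
\[
\sum_{i+j=m}\frac{(m+1)^2}{(i+1)^2(j+1)^2}\le\sum_{i+j=m}\Bigl(\frac1{i+1}+\frac1{j+1}\Bigr)^2\le\frac{2\pi^2}3<7 .
\]
For $s<\Lambda/8$ let
\[
V_s=\frac1{14}\sum_{m\ge0}\frac{\Phi^{(2m)}(x+y)}{(2m)!}\Bigl(\frac{8s}\Lambda\Bigr)^m .
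\]
This is the part of $\Phi(x+y+\theta)/14$ that is even in $\theta$, evaluated at $\theta^2=8s/\Lambda$. Hence $V_s(0,0)<1$ and $V_s^2\ll V_s/2$. In particular, $u\ll V_s$ implies $\log(1+u)\ll2V_s$.

We show by induction that $\tau_s(0,0)>0$ and that $\partial_x\partial_y\log\tau_s=s\Lambda(1+u_s)$ with $u_s\ll V_s$. For $s=1$, Cauchy's estimates give $u_1\ll\Phi(x+y)/14$.

Assume the assertion for all indices below $s$. Then $\tau_s(0,0)>0$ by~\eqref{eq:toda}. Applying $\partial_x\partial_y\log$ to~\eqref{eq:toda} and summing twice, we get
\[
u_s=u_1+\frac1{s\Lambda}\sum_{j=1}^{s-1}(s-j)\,\partial_x\partial_y\log(1+u_j).
\]
A comparison of second differences in $s$ shows that
\[
\sum_{j=1}^{s-1}(s-j)j^m\le\frac{s^{m+2}}{(m+1)(m+2)} .
\]
Therefore
\[
u_s\ll\frac{\Phi(x+y)}{14}+\frac1{14}\sum_{m\ge0}\frac{\Phi^{(2m+2)}(x+y)}{4(m+1)(m+2)\,(2m)!}\Bigl(\frac{8s}\Lambda\Bigr)^{m+1}\ll V_s .\qedhere
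\]
\end{proof}

Theorem~\ref{thm:all} follows from~\eqref{eq:AM} and the next proposition.

\begin{proposition}\label{prop:all}
There is an absolute constant $C$ such that $\mathcal P(r,Cr)$ holds for all $r\ge1$.
\end{proposition}

\begin{proof}
All implied constants are absolute. We first fix a small absolute $\delta>0$, and then take $C$ large in terms of $\delta$. Let $n\ge Cr$, $0<z<n$ and $\nu\in[n,n+r-1]$.

Use the sign $-$ if $2z\le n$, and the sign $+$ otherwise. Choose $L$ on that side with $\nu\kappa=z$ if possible. If this is impossible, then $n<2z<\nu$, and we take $L=0$. In both cases $b=(\nu\kappa-z)/(\nu\sigma)$ satisfies $|b|\le\sqrt3\,r/\nu\le\delta$.

By Lemma~\ref{lem:tilt}(i), $\E|Z|^j\le j!$ for all $j$, so $|\chi|\le2$ on the complex disc $|\xi|\le1/2$. Hence there is an absolute $\rho>0$ such that on $|\xi|\le2\rho$ the function $\phi$ is holomorphic, $|\phi''+1|\le1/100$ and $\phi'''=O(1)$. For complex $|x|,|y|\le\delta$ put
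\[
H(\xi)=\phi(\xi)+\ii b\xi+\ii x\psi(\xi)-\ii y\xi=(1+\varepsilon x)\phi(\xi)+\ii(b+x-y)\xi .
\]
Define
\[
F(x,y)=\int_{-\rho}^{\rho}e^{\nu H(\xi)}d\xi+\sum_{0\le i,j<r}\int_{|\xi|>\rho}\frac{(\ii\nu x\psi)^i(-\ii\nu y\xi)^j}{i!\,j!}\,e^{\nu(\phi+\ii b\xi)}\,d\xi .
\]
By~\eqref{eq:tau}, $\tau_s[F](0,0)$ is a positive multiple of $\tau_s^\pm(\nu,z)$ for $s\le r$. The symmetry $\xi\mapsto-\xi$ shows that $F$ has real Taylor coefficients. By Lemma~\ref{lem:tilt}, the sum in the definition of $F$ has modulus at most
\begin{equation}\label{eq:tail}
e^{10\nu\delta}\int_{|\xi|>\rho}|\chi|^{\nu-2r}d\xi\le\pi e^{10\nu\delta}(1+\rho^2)^{-\nu/4}.
\end{equation}

By Rouch\'e's theorem, $H$ has a unique critical point $\xi_*$ in $|\xi|<\rho$. It is $O(\delta)$ and depends holomorphically on $(x,y)$. The critical value $h(x,y)=H(\xi_*)$ is $O(\delta^2)$, and $h(0,0)$ is real by symmetry. From $\partial_yh=-\ii\xi_*$ we get
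\[
\partial_x\partial_yh=\frac{\ii\varepsilon\phi'(\xi_*)-1}{(1+\varepsilon x)\phi''(\xi_*)}=1+O(\delta).
\]
Move the segment $[-\rho,\rho]$ to $\xi_*+[-\rho,\rho]$. On the two short connecting segments, $\Re H\le-\rho^2/3$. On the new segment,
\[
H(\xi_*+t)-h=-\tfrac12t^2\bigl(1+O(\delta)+O(|t|)\bigr),
\]
and the real part of this is at most $-t^2/3$. For small $\delta$, the connecting segments and the term~\eqref{eq:tail} are exponentially small in $\nu$ relative to $e^{\nu h}$. Hence
\[
F=\sqrt{2\pi/\nu}\;e^{\nu h}(1+E),\qquad E=O(\delta)+O(\nu^{-1/2}).
\]
In particular $F$ has no zero, and $F(0,0)>0$. For $|x|,|y|\le\delta/2$, Cauchy's estimates give
\[
\partial_x\partial_y\log F=\nu\bigl(1+O(\delta)\bigr)+O(\delta^{-2}).
\]
Thus $F(\delta x/8,\delta y/8)$ satisfies the hypotheses of Lemma~\ref{lem:toda} with $\Lambda=\nu\delta^2/64$. If $C>512/\delta^2$, then $r<\Lambda/8$, and so $\tau_s^\pm(\nu,z)>0$ for all $s\le r$. Proposition~\ref{prop:reduce} completes the proof.
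\end{proof}

\begin{remark}
The linear growth in Proposition~\ref{prop:all} is best possible, because $\mathcal P(n+1,n)$ fails for even $n\ge2$. To see this, evaluate $M_n,\dots,M_{2n}$ at the points $1+(j-n/2)t$, $0\le j\le n$, and pass to divided differences. As $t\downarrow0$, the $n$th divided difference of $M_n$ tends to $-\infty$ by~\eqref{eq:M}, while all other entries stay bounded. Its cofactor tends to a positive multiple of $W(z^n,\dots,z^{2n-1})(1)>0$, so the determinant is negative. A proof of the full conjecture along these lines must therefore use the spacing of the evaluation points.
\end{remark}

\section{Extensions to Eulerian-type triangles}

For real $q>1$, define a lower triangular matrix $[B_q(n,k)]$ by
\[
\sum_{k}B_q(n,k)x^k=(1-x)^{n+1}\sum_{j\ge0}(qj+1)^nx^j .
\]
For $q=2$ this is the Eulerian triangle of type $B$~\cite{Bre94}, and for integers $q\ge2$ it is the $q$-colored Eulerian triangle~\cite{Ste94}. Mao~\cite[Theorem 4.1]{Mao26} showed that these triangles are TP$_3$.

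\begin{corollary}
Let $q>1$ and $r\ge1$. An admissible minor of $[B_q(n,k)]$ is strictly positive if its order is at most $r$ and its row indices are at least $Cr$, where $C$ is independent of $q$ and $r$. It is also strictly positive if its order is at most $6$ and its row indices are at least $499$.
\end{corollary}

\begin{proof}
Comparing coefficients with~\eqref{eq:M} gives $B_q(n,k)=q^nn!\,M_{n+1}(k+1/q)$. The inequality $k+1/q<n+1$ is equivalent to $k\le n$. Now use Propositions~\ref{prop:all} and~\ref{prop:six}.
\end{proof}

\appendix
\section{Verification of Lemma~\ref{lem:check}}\label{app:four}

(i) By Lemma~\ref{lem:polya}, it suffices to show that $W(M_5,\dots,M_{4+s})>0$ on $(0,2]$ for $s\le4$. This is clear for $s=1$. It is also clear on $(0,1]$, where the functions are monomials. At $z=1+y$ with $0\le y\le1$, the Wronskian is a positive multiple of
\[
w_s(y)=\det\Bigl[\binom aj\bigl((1+y)^{a-j}-(a+1)y^{a-j}\bigr)\Bigr]_{0\le j<s,\ 4\le a<4+s}.
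\]
Expansion gives
\begin{align*}
w_2={}&1+8y+28y^2+76y^3+115y^4+60y^5-30y^6-40y^7+20y^8,\\
w_3={}&1+12y+36y^2+140y^3+675y^4+1824y^5+2918y^6+2124y^7\\
&-360y^8-1100y^9+360y^{11}-120y^{12},\\
w_4={}&1+36y+90y^2-400y^3-1220y^4-648y^5+9132y^6+46120y^7\\
&+94875y^8+92700y^9+16982y^{10}-39648y^{11}-14420y^{12}\\
&+12320y^{13}+2520y^{14}-3360y^{15}+840y^{16}.
\end{align*}
On $[0,1]$, the term $115y^4$ dominates the negative terms of $w_2$, and $2124y^7$ dominates those of $w_3$. In $w_4$, the term $92700y^9$ dominates the last three negative terms. The first three are absorbed by the AM--GM inequalities
\[
400y^3\le20y+2000y^5,\qquad1220y^4\le16y+24000y^7,\qquad2648y^5\le90y^2+20000y^8 .
\]

(ii) The table lists the coefficients in the Bernstein basis of degree $7$, multiplied by $7!$.
\[
\begin{array}{c|c|rrrrrrrr}
[2,3]&M_5&2310&2670&2970&3138&3138&2970&2670&2310\\
&M_6&1092&1392&1732&2088&2412&2652&2772&2772\\
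&M_7&399&549&744&988&1276&1584&1874&2114\\
&M_8&120&176&256&368&520&716&946&1191\\
&F_1&138&210&340&576&996&1740&2880&4380\\
&F_2&216&252&292&344&428&612&952&1462\\
&F_3&534&646&756&848&900&916&916&926\\\hline
[3,4]&M_5&2310&1950&1530&1122&774&510&330&210\\
&M_6&2772&2772&2652&2412&2088&1732&1392&1092\\
&M_7&2114&2354&2544&2652&2652&2544&2354&2114\\
&M_8&1191&1436&1696&1952&2176&2336&2416&2416\\
&F_1&4380&5880&7740&9924&12288&14500&16260&17400\\
&F_2&1462&1972&2652&3516&4536&5572&6472&7132\\
&F_3&926&936&956&1012&1136&1316&1516&1696
\end{array}
\]
On each interval, the entries of row $F_i$ divided by those of row $M_5$ increase from left to right. By Descartes' rule for the Bernstein basis, $F_i-\lambda M_5$ can change sign only from $-$ to $+$, for any real $\lambda$. So $F_i/M_5$ is nondecreasing.

\section{Verification of Lemma~\ref{lem:local}}\label{app:local}

Let $\xi^2\le1/6$ and write $\chi=c+\ii d$. Then $1\ge c\ge1-\xi^2/2\ge11/12$. This gives the lower bound for $|\chi|$. With Lemma~\ref{lem:tilt}(iii) it also gives $|\psi'|\le1+\frac6{11}\xi^2$, and hence the upper bound for $|D|$.

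Each of $t-\sin t$, $\sin t-t+t^3/6$ and $t(1-\cos t)$ has the sign of $t$. In the corresponding expectations, the contributions of $Z>0$ and $Z<0$ therefore have opposite signs. So Lemma~\ref{lem:tilt}(i) yields
\[
|d|\le\frac{|\xi|^3}e,\qquad\Bigl|d+\frac{\gamma\xi^3}6\Bigr|\le\frac{|\xi|^5}e,\qquad|d'|\le\frac{3\xi^2}e .
\]
Since $\Im\phi=\arctan(d/c)$, we get
\[
\Bigl|\Im\phi+\frac{\gamma\xi^3}6\Bigr|\le\frac{|\xi|^5}e+\Bigl|\frac dc-d\Bigr|+\frac13\Bigl|\frac dc\Bigr|^3\le(0.368+0.201+0.001)|\xi|^5 .
\]

From $\E Z^4\le9$ we have $0\le(c'+\xi)/\xi^3\le3/2$. Hence $|c'+\xi c|\le1.5|\xi|^3$, and also $|d'+\xi d|\le1.17\xi^2$. Dividing $\chi'+\xi\chi$ by $\chi$, we obtain
\[
|\Re\phi'+\xi|\le1.75|\xi|^3,\qquad|\Im\phi'|\le1.3\,\xi^2 .
\]
Let $m_j$ be the mean of $|t|^j$ on the segment joining $\xi$ and $\eta$. By convexity, $m_j\le(|\xi|^j+|\eta|^j)/2$. Put $\mu=\varepsilon(\xi+\eta)/2$. Averaging $\psi'=1-\ii\varepsilon\phi'$ over the segment gives
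\[
D=1+u+\ii(\mu+v),\qquad|u|\le1.3\,m_2,\quad|v|\le1.75\,m_3 ,
\]
with $u$ and $v$ real. The lower bound for $|D|$ follows. Finally, $|\mu|m_2\le m_3$ and $|\mu|^3\le m_3$ by H\"older's inequality, so
\[
|\arg D-\mu|\le\Bigl|\frac{\mu+v}{1+u}-\mu\Bigr|+\frac{|\mu|^3}3\le\Bigl(\frac{3.05}{1-1.3/6}+\frac13\Bigr)m_3\le4.4\,m_3 .
\]

\end{document}
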